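\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{On the number of bound states of a Dirac oscillator given by the
truncation of the Frobenius series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the terminating Frobenius solutions of the radial equation with
Coulomb, linear and harmonic terms at fixed couplings. Unless the first two
terms both vanish, these solutions account for $O(\log^2T)$ of the lowest
$T$ levels. Their total number is finite, except possibly when the linear
coupling is a nonzero totally real algebraic number of degree at most 12.
For the Dirac oscillator with an energy-dependent Coulomb coupling the bound
is $O(\log T)$. The results hold at every oscillator frequency, including
the so-called allowed ones.
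\end{abstract}

In a Comment on a paper by Vit\'oria and Belich\cite{VB}, Fern\'andez\cite{F}
examined the radial equations of a Dirac oscillator in two backgrounds that
break Lorentz symmetry. He pointed out that terminating Frobenius series give
only isolated points of the eigenvalue curves, and that bound states exist at
every frequency. Related models lead to the same
conclusion\cite{AF20,AF21,F21}. These papers fix the degree of the polynomial
and solve for the couplings. They do not settle the converse question: how
many levels of one given Hamiltonian come from the truncation? Here we bound
this number for all values of the couplings.

The parameters that admit closed-form solutions are known to form a countable
union of algebraic varieties\cite{DL,ABV}, and the rational potentials that
are solvable at all energies have been classified\cite{C}. Neither result
limits the number of those varieties through a given point, and we know of no
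published bound. For the analogous Juddian levels of the Rabi model, Kumar
and Rudnick\cite{KR} constructed parameters with two such levels and recorded
the expectation that their number is always finite.

Both scenarios of \cite{VB} lead to
\begin{equation}
\psi''+\frac{\psi'}{x}-\left(\frac{s^2}{x^2}+\frac ax+bx+x^2\right)\psi
+W\psi=0,\qquad x>0, \label{rad}
\end{equation}
with $W=\xi^2+W_0$ and $\xi=\mathcal E/\sqrt{m\omega}$. Here $\mathcal E$ is
the energy, $m$ the mass, $\omega$ the frequency and $W_0$ a real constant.
In the first scenario $b=0$ and $a=\kappa\xi$, where $\kappa\neq0$ measures
the symmetry breaking. In the second, $b\ne0$ is proportional to
$\omega^{-1/2}$ and $a=\pm(l+1/2)b$ with $l$ an integer. We assume $s\ge0$
and take the Friedrichs boundary condition, $\psi\sim x^s$ at the origin.

For fixed real $a$ and $b$, let $W_j(a,b)$, $j=0,1,\ldots$, be the
eigenvalues. The operator $h$ with $a=b=0$ has eigenvalues $4j+2s+2$. For
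every $\delta>0$ we have the form inequalities
\begin{equation}
1/x\le\delta h+1/\delta,\qquad x\le\delta h+1/\delta, \label{form}
\end{equation}
the first of which follows from the ground-state energy of the planar hydrogen
atom. Hence $W_j\sim4j$ by the min-max principle.

Following \cite{F}, we write
\[
\psi=x^se^{-bx/2-x^2/2}H(x),\qquad H=\sum_{j\ge0}c_jx^j,\qquad
W=2(n+s+1)-\frac{b^2}4,
\]
and obtain, with $c_{-1}=0$ and $c_0=1$,
\begin{equation}
(j+1)(j+2s+1)c_{j+1}=\left[a+b\left(j+s+\tfrac12\right)\right]c_j
+2(j-1-n)c_{j-1}. \label{rec}
\end{equation}
The function $H$ is a polynomial exactly when $n$ is a nonnegative integer and
$c_{n+1}=0$. Let $\mathcal T(s,a,b)$ be the set of such $n$. If $a=b=0$ it
consists of the even integers, and every level is obtained. For other
couplings it can still have more than one element: when $a=-b(s+1/2)$ and
$b^2=2s+3$, equation (\ref{rec}) shows that it contains $0$ and $3$.

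\begin{theorem}\label{t1}
There is an absolute constant $C_0$ such that, for all $s\ge0$, all real
$(a,b)\ne(0,0)$ and all $T\ge2$,
\[
\#\{n\in\mathcal T(s,a,b):n\le T\}\le C_0\log^2T+C(s,a,b).
\]
\end{theorem}

\begin{theorem}\label{t2}
Let $s\ge0$ and let $(a,b)\ne(0,0)$ be real. If $\mathcal T(s,a,b)$ is
infinite, then $b$ is a nonzero totally real algebraic number and
$a\in\mathbb Q(b)$. Moreover, the conjugates of $b$ span a space of dimension
at most two over $\mathbb Q$. In particular, $b$ has degree at most $12$.
\end{theorem}

These statements cover the second scenario. In the first one the potential
changes from level to level, and we have a stronger bound.

\begin{theorem}\label{t3}
In the first scenario, for every $\omega>0$ there are constants $c,C>0$ such
that, for large $E$, at least $cE^2$ levels satisfy $|\xi|\le E$, and at most
$(2+4|\kappa|/\pi)\log_2E+C$ of them have polynomial $H$.
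\end{theorem}

The proofs rest on a phase that is a multiple of $\pi/2$ whenever the series
terminates. We shall need it for complex parameters. Let $s$ and $b$ be
complex, with $2s+1\notin\{0,-1,-2,\ldots\}$. Regard $n$ as a large real
variable, and put
\[
k=\sqrt{2n},\quad\epsilon=1/k,\quad w=2s+2-b^2/4,\quad\mu=s^2-1/4,\quad
a=\alpha(\epsilon)/\epsilon .
\]
Here $\alpha$ is holomorphic near $0$, and either $\alpha(0)=0$, or
$\alpha(0)$ is real and $s\ge0$. A fixed Coulomb coupling corresponds to
$\alpha=a\epsilon$. From now on $C$ and the constants implied by $O$ may
depend on $s$, $b$ and the function $\alpha$, but on nothing else.

\begin{lemma}
There is a function $\Theta(\epsilon)$, defined for small $\epsilon>0$, with
the following properties.

(i) If $H$ is a polynomial, then $2\Theta/\pi$ is an integer.

(ii) For each large integer $K$ there are functions $A_K$ and $B_K$,
holomorphic on $|\epsilon|\le K^{-3}$, such that $|A_K|\le CK^3$ and
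\begin{equation}
\Theta=\frac{bk}2+A_K(\epsilon)+B_K(\epsilon)\log k+O(e^{-K}),
\qquad0<\epsilon\le K^{-3}. \label{phase}
\end{equation}

(iii) On that disc $B_K=\alpha+O(\epsilon^2)$. If $\alpha\equiv0$, then
$B_K=\frac12b\mu\epsilon^3+O(\epsilon^4)$.

(iv) If $\alpha=a\epsilon$ with $a$ fixed, then
$\Theta=\frac12bk+ak^{-1}\log k+O(k^{-1})$.
\end{lemma}

\begin{proof}
We work on the imaginary axis, where there are no turning points at large
distance. With $y=\epsilon t$ and $t>0$, the functions
\[
u_\pm(t)=t^{s+1/2}e^{y^2/2\mp iby/2}H(\pm iy)
\]
satisfy $u_\pm''=Q_\pm u_\pm$, where
\[
Q_\pm=1+\epsilon^4t^2\mp ib\epsilon^3t+w\epsilon^2\pm\frac{i\alpha}t
+\frac\mu{t^2}.
\]
They are the Frobenius solutions $t^{s+1/2}(1+O(t))$ of these equations, and
so are holomorphic in $\epsilon$ near $0$. We omit the sign when it plays no
role. The function $g=u'/u$ satisfies $g'=Q-g^2$. Put $R=K^3$.

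\emph{The range $t\le R$.} At $\epsilon=0$, $u_\pm$ is a multiple of the
Whittaker function $M_{\mp i\alpha(0)/2,\,s}(2t)$. The coefficient of its
growing exponential is $\Gamma(2s+1)/\Gamma(s+\frac12\pm\frac i2\alpha(0))$
\cite[\S13.14]{DLMF}, which is nonzero by our assumptions. Thus $g\to1$ as
$t\to\infty$ when $\epsilon=0$. We may therefore fix $t_0$ such that, for all
small complex $\epsilon$,
\[
u(t_0)\ne0,\qquad|g(t_0)-1|<\tfrac1{10},\qquad
|\alpha|/t_0+|\mu|/t_0^2\le\tfrac1{20}.
\]
Choose branches of $\log u_\pm(t_0)$ that are holomorphic in $\epsilon$, and
equal at $\epsilon=0$ if $\alpha(0)=0$. Continue them in $t$.

For $|\epsilon|\le1/R$ and $t_0\le t\le R$ we have $|Q-1|\le1/10$. Then the
vector field $Q-g^2$ points inwards on the circle $|g-1|=1/10$, so
$|g-1|\le1/10$ throughout this range. Consequently
$L_\pm(\epsilon)=\log u_\pm(R)$ is holomorphic on $|\epsilon|\le1/R$, and
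$|L_\pm|\le CR$.

\emph{The WKB coefficients.} Put $z=\epsilon^2t$ and treat $\alpha$ as a
bounded parameter. Then $Q_\pm=\sum_j\epsilon^jQ_j(z)$, where the nonzero
terms are
\[
Q_0=1+z^2,\qquad Q_1=\mp ibz,\qquad Q_2=w\pm i\alpha/z,\qquad Q_4=\mu/z^2 .
\]
Define $g_{-1}=0$, $g_0=q=\sqrt{1+z^2}$ and
\begin{equation}
2qg_j=Q_j-\frac{dg_{j-2}}{dz}-\sum_{l=1}^{j-1}g_lg_{j-l},\qquad j\ge1.
\label{wkb}
\end{equation}
These functions are polynomials in $\alpha$. They are holomorphic in $z$ on
$\mathcal D(3/4)$, where
$\mathcal D(r)=\{0<|z|<r\}\cup\{z\ne0:|\arg z|<r\}$. On this set $|q|$ is
comparable to $1+|z|$. We claim that
\begin{equation}
|g_j(z)|\le(Cj)^{j/2}(1+|z|)\,|z|^{-j/2},\qquad z\in\mathcal D(1/2),\quad
j\ge1. \label{gev}
\end{equation}
Fix $J\ge1$. For $0\le j\le J$ let $r_j=3/4-j/(4J)$, and let $N_j$ be the
supremum of $|z|^{j/2}|g_j|/(1+|z|)$ on $\mathcal D(r_j)$. For $j\ge2$, the
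disc of radius $|z|/(4J)$ about a point $z\in\mathcal D(r_j)$ lies in
$\mathcal D(r_{j-2})$. Cauchy's estimate on this disc and (\ref{wkb}) give
\[
N_j\le C\Big(1+JN_{j-2}+\sum_{l=1}^{j-1}N_lN_{j-l}\Big),\qquad N_{-1}=0 .
\]
The numbers $N_jJ^{-j/2}$ satisfy this inequality with $J$ replaced by $1$.
The sequence defined by the corresponding equality grows at most
geometrically, because its generating function solves a quadratic equation to
which the implicit function theorem applies at the origin. Taking $j=J$ gives
(\ref{gev}).

In particular, $g_j$ has a pole of order at most $j/2$ at $z=0$. Equation
(\ref{wkb}) also shows that $g_j=O(z^{1-j})$ as $z\to+\infty$ for $j\le4$.

\emph{The range $t\ge R/2$.} Now let $0<\epsilon\le1/R$, and put
$\tilde g=\sum_{j=0}^K\epsilon^jg_j(\epsilon^2t)$. By (\ref{gev}),
$|\epsilon^jg_j|\le(1+z)(CK/t)^{j/2}$. Hence $|\tilde g-q|\le q/10$ when $K$ is
large. The remainder $r=\tilde g'+\tilde g^2-Q$ contains only terms of order
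greater than $K$ in the expansion that led to (\ref{wkb}). Estimating the
derivatives by Cauchy's formula again, and using $1+z\le2t$, we find
\[
|r|\le CK^2t^2(CK/t)^{(K+1)/2}\le e^{-K}t^{-2}.
\]
The difference $\chi=g-\tilde g$ satisfies $\chi'=-(2\tilde g+\chi)\chi-r$
and $|\chi(R/2)|\le3/10$. As long as $|\chi|\le1/2$, we have
$|\chi|'\le-|\chi|+|r|$. Thus $|\chi|\le1/2$ persists for all $t\ge R/2$,
$u$ has no zero there, and
\begin{equation}
\int_R^\infty|\chi|\,dt\le|\chi(R)|+\int_R^\infty|r|\,dt\le Ce^{-K}.
\label{err}
\end{equation}

\emph{The phase.} Define, independently of $K$,
\[
\Theta=\lim_{t\to\infty}\left[\frac{\log u_+(t)-\log u_-(t)}{2i}
+\frac{b\epsilon t}2\right].
\]
Put $h_j=(g_j^+-g_j^-)/(2i)$. Then $h_0=0$, $h_1=-bz/(2q)$ and
$h_2=\alpha/(2zq)$. Every $h_j$ with $j\ge2$ is integrable at infinity; for
$j\ge5$ this follows from (\ref{gev}). By (\ref{err}) the limit exists, and
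with $\zeta=\epsilon^2R$ we have
\begin{equation}
\Theta=\frac{L_+-L_-}{2i}+\frac{b\,q(\zeta)}{2\epsilon}
+\sum_{j=2}^K\epsilon^{j-2}\int_\zeta^\infty h_j\,dz+O(e^{-K}).
\label{theta}
\end{equation}
Since $e^{2i\Theta}=\lim_{y\to\infty}H(iy)/H(-iy)$, which is $\pm1$ for a
polynomial, (i) follows.

Let $\rho_j$ be the residue of $h_j$ at $0$. By (\ref{gev}),
$|\rho_j|\le(Cj)^{j/2}$. The function
\[
I_j(\zeta)=\int_\zeta^\infty h_j\,dz+\rho_j\log\zeta
\]
extends meromorphically to $|\zeta|<1/2$, with at most a pole of order
$j/2-1$ at $0$. Integrating from $\zeta=1/4$ shows that
$|I_j|\le(CjR)^{j/2}$ on $|\zeta|=1/R$. Since $\log\zeta=\log R-2\log k$,
equation (\ref{theta}) becomes (\ref{phase}) with
\begin{align*}
A_K&=\frac{L_+-L_-}{2i}+\frac{b\,[q(\epsilon^2R)-1]}{2\epsilon}
+\sum_{j=2}^K\epsilon^{j-2}\left[I_j(\epsilon^2R)-\rho_j\log R\right],\\
B_K&=2\sum_{j=2}^K\rho_j\epsilon^{j-2},
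\end{align*}
where we now substitute $\alpha=\alpha(\epsilon)$. The factor
$\epsilon^{j-2}$ removes the pole of $I_j(\epsilon^2R)$. On
$|\epsilon|=1/R$ we have
$|A_K|\le CR+R^2\sum_{j=2}^K(Cj/R)^{j/2}=O(R)$, and the maximum principle
completes the proof of (ii).

We have $2\rho_2=\alpha$. Also $\rho_3=0$, because $g_1(0)=0$ makes $g_3$
regular at the origin. If $\alpha\equiv0$, then $g_1,g_2,g_3$ are regular
there, and $g_4-\mu/(2qz^2)$ is regular too. Hence $\rho_4=0$. The singular
part of $g_5$ comes from $-g_1g_4/q$, which gives $\rho_5=b\mu/4$. The bound on
$\rho_j$ controls the remaining terms uniformly in $K$, and (iii) follows.

Finally, let $\alpha=a\epsilon$. Then $L_-(\epsilon)=L_+(-\epsilon)$, and
(\ref{wkb}) gives $h_j(z;-\alpha)=(-1)^{j+1}h_j(z;\alpha)$. Thus $A_K$ is odd.
With $f_K=A_K'(0)$, Cauchy's estimate yields
\[
\Theta=\frac{bk}2+\frac{a\log k+f_K}k
+O\left(\frac{K^9+\log k}{k^2}+e^{-K}\right),\qquad k\ge2K^3 .
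\]
Comparing $K$ and $K+1$ at $k=e^{K/2}$ gives
$|f_{K+1}-f_K|\le CK^9e^{-K/2}$, so the sequence $f_K$ is bounded. The choice
$K=\lceil2\log k\rceil$ proves (iv).
\end{proof}

The Lemma turns the truncation into a problem about integer points near a
curve. We treat it with the determinant method of Bombieri and Pila\cite{BP}.
Combining an auxiliary polynomial with a zero estimate to get a
polylogarithmic count is a known strategy\cite{M,CY}. In our case the zero
estimate comes from the logarithm in (\ref{phase}).

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose first that $a=0$ and $s=1/2$. Then $xH(x)$ solves Hermite's equation
in $x+b/2$, so truncation requires that $b/\sqrt2$ be a root of
\[
\mathit{He}_N(X)=\sum_j(-1)^j\binom N{2j}(2j-1)!!\,X^{N-2j},\qquad N=n+1 .
\]
An odd prime $p$ that divides $N(N-1)$ divides every coefficient with
$j\ge1$. Indeed, it divides the double factorial if $p<2j$, and the binomial
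coefficient otherwise. So $p$ divides the norm of the nonzero algebraic
integer $b/\sqrt2$. By St{\o}rmer's theorem\cite{L}, only finitely many
products $N(N-1)$ have all their prime factors in a given finite set. Hence
$\mathcal T$ is finite.

In all other cases (iii) gives $|B_K(\epsilon)|\ge|\epsilon|^3/C$ for large
$K$. We shall show that, for large $U$, the set
\[
S=\{n\in\mathcal T:U\le\log k\le2U\}
\]
has at most $C_1U^2$ elements, with $C_1$ absolute. Summing over
$U=2^{-i}\log\sqrt{2T}$, $i=1,2,\ldots$, then proves the theorem. All the
inequalities below hold once $U$ is large in terms of $s,a,b$.

Put $K=\lceil U^5\rceil$, $d=\lceil40U\rceil$ and $D=d^2$. On the half-plane
$\Omega=\{\re v\ge U/2\}$ define the holomorphic functions
\[
X(v)=\frac{e^{2v}}2,\qquad
Y(v)=\frac2\pi\left[\frac{be^v}2+A_K(e^{-v})+vB_K(e^{-v})\right].
\]
They satisfy $|X|\le e^{2\re v}$ and $|Y|\le|v|e^{\re v}$. For $n\in S$ put
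$v_n=\log\sqrt{2n}\in[U,2U]$. By the Lemma there is an integer $M_n$ with
\begin{equation}
X(v_n)=n,\qquad|Y(v_n)-M_n|\le Ce^{-K}. \label{pts}
\end{equation}

\emph{The points $(n,M_n)$ lie on an algebraic curve.} The $D$ functions
$X^iY^j$, $0\le i,j<d$, are bounded by $e^{10dU}\le e^{D/4}$ on the disc
$|v-3U/2|\le U$. Take any $D$ elements of $S$, and let $\Delta(\tau)$ be the
determinant of these functions at the points $3U/2+\tau(v_n-3U/2)$. It is
holomorphic for $|\tau|\le2$. Taylor expansion shows that it vanishes at
$\tau=0$ to order at least $0+1+\cdots+(D-1)$. By the Schwarz lemma,
\[
|\Delta(1)|\le2^{-D(D-1)/2}D!\,e^{D^2/4}<\tfrac14 .
\]
By (\ref{pts}), replacing $Y(v_n)$ with $M_n$ changes $\Delta(1)$ by at most
$e^{O(U^4)-K}<1/4$. The resulting determinant is an integer, so it is zero.

The matrix $(n^iM_n^j)$, with rows indexed by $S$, therefore has rank less than
$D$. This is also true if $S$ has fewer than $D$ elements. Hence some nonzero
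polynomial $P$, of degree less than $d$ in each variable, vanishes at all the
points $(n,M_n)$. Normalize its largest coefficient to have modulus $1$, and
put
\[
G(v)=P(X(v),Y(v)),\qquad f(v)=D^{-1}e^{-3dv}v^{-d}G(v).
\]
Then $|f|\le1$ on $\Omega$, and (\ref{pts}) gives $|f(v_n)|\le e^{-K/2}$ for
$n\in S$.

\emph{The function $f$ is not too small.} Write $P=\sum_jp_j(X)Y^j$, and choose
$j$ such that $p_j$ has a coefficient of modulus $1$. By Cauchy's inequality on
the circle $|X|=e^{2U}/2$, there is $v_0=U+i\varphi$, $0\le\varphi\le\pi$,
with $|p_j(X(v_0))|\ge1$. At the points $v_0+2\pi i\nu$, $0\le\nu<d$, the
function $X$ is constant, whereas
\[
Y(v_0+2\pi i\nu)=Y(v_0)+4i\nu B_K(e^{-v_0}).
\]
These $d$ values are at least $e^{-4U}$ apart and have modulus at most
$e^{2U}-1$. Their Lagrange basis polynomials thus have coefficients of modulus
at most $e^{6dU}$. The polynomial $P(X(v_0),\cdot)$ has a coefficient of
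modulus at least $1$, so $|G|\ge e^{-6dU}/d$ at one of the $d$ points. Call it
$v_*=U+i\eta$. Then $0\le\eta\le260U$ and
\begin{equation}
|f(v_*)|\ge e^{-11dU}. \label{low}
\end{equation}

\emph{Hence $S$ is small.} Choose $S'\subset S$ with
$Z=\min(\#S,\lfloor U^3\rfloor)$ elements. For $n\in S'$ let
\[
\beta_n(v)=\frac{v-v_n}{v+v_n-U}.
\]
This function has modulus at most $1$ on $\Omega$ and modulus $1$ on its
boundary. Moreover,
\[
|\beta_n(v_*)|^2=1-\frac{U(2v_n-U)}{v_n^2+\eta^2}
\le1-\frac1{4+260^2}=:e^{-2\gamma}.
\]
Distinct points $v_n$ are at least $e^{-4U}/2$ apart, so
$|\beta_{n'}(v_n)|\ge e^{-5U}$ for $n'\ne n$. The function
\[
f_1(v)=\sum_{n\in S'}f(v_n)\prod_{n'\in S'\setminus\{n\}}
\frac{\beta_{n'}(v)}{\beta_{n'}(v_n)}
\]
agrees with $f$ at these points, and $|f_1|\le Ze^{5UZ-K/2}\le e^{-K/3}$ on
$\Omega$. The quotient $(f-f_1)/\prod_{n\in S'}\beta_n$ is bounded and
holomorphic on $\Omega$, with modulus at most $2$ on the boundary. By the
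Phragm\'en--Lindel\"of principle the same bound holds at $v_*$. With
(\ref{low}) this gives
\[
e^{-11dU}\le2e^{-\gamma Z}+e^{-K/3}.
\]
Therefore $Z\le(11dU+\log4)/\gamma\le C_1U^2$ with $C_1$ absolute. This is less
than $\lfloor U^3\rfloor$, so $Z=\#S$.
\end{proof}

The second theorem exploits the fact that the recurrence (\ref{rec}) has
rational coefficients. A terminating series still terminates when the
parameters are replaced by their conjugates, and each conjugate has its own
phase.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\sigma$ be an embedding of the field $\mathbb Q(s,a,b)$ in $\mathbb C$.
Since $\sigma$ fixes the rationals, $2\sigma(s)+1$ is not a nonpositive
integer, and the series with parameters $\sigma(s),\sigma(a),\sigma(b)$
terminates for every $n\in\mathcal T$. By (i) and (iv) there are integers
$M_\sigma(n)$ such that
\begin{equation}
\pi M_\sigma(n)=\sigma(b)k+2\sigma(a)\frac{\log k}k+O_\sigma(1/k)
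\label{conj}
\end{equation}
as $n\to\infty$ in the infinite set $\mathcal T$.

It follows that $\sigma(b)$ is real for every $\sigma$. A transcendental
number has a nonreal image under some embedding, so $b$ is algebraic and
totally real.

If $b=0$, the integer $M_{\rm id}$ tends to zero and so eventually vanishes.
Then (\ref{conj}) gives $a\log k=O(1)$, whence $a=0$, which is excluded. If
$\sigma(b)=b$, the same argument applied to $M_\sigma-M_{\rm id}$ gives
$\sigma(a)=a$. As this holds for every embedding that fixes $b$, we have
$a\in\mathbb Q(b)$.

Suppose now that $b$ and two of its conjugates $b_1,b_2$ are linearly
independent over $\mathbb Q$. Put $\theta_i=b_i/b$ and $M=|M_{\rm id}|$, so
that $M\sim|b|k/\pi$. Write $\|\cdot\|$ for the distance to the nearest
integer. Applying (\ref{conj}) to embeddings that send $b$ to $b_i$, we get
$\|M\theta_i\|=O(M^{-1}\log M)$ for $i=1,2$. Schmidt's theorem\cite{S} states
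that, if $1,\theta_1,\theta_2$ are real algebraic numbers linearly independent
over $\mathbb Q$ and $\delta>0$, then only finitely many positive integers $M$
satisfy
\[
\|M\theta_1\|\,\|M\theta_2\|<M^{-1-\delta}.
\]
With $\delta=1/2$ we have a contradiction. The conjugates of $b$ therefore span
a space of dimension at most two. The Galois group of the field they generate
acts faithfully on this space. A finite subgroup of $GL_2(\mathbb Q)$ has order
at most $12$, which bounds the degree of $b$.
\end{proof}

It remains to consider the energy-dependent coupling of the first scenario.

\begin{proof}[Proof of Theorem \ref{t3}]
The levels are the solutions of $W_j(\kappa\xi,0)=\xi^2+W_0$. At $\xi=0$ the
left side is the larger one for all but finitely many $j$. At $\xi=E$,
inequality (\ref{form}) with $\delta=2|\kappa|/E$ gives
\[
W_j(\kappa E,0)\le(1+2\kappa^2)(4j+2s+2)+E^2/2 ,
\]
so the right side is the larger one for all $j$ up to a constant multiple of
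$E^2$. Continuity yields a level in $0<\xi<E$ for each such $j$, apart from the
finitely many exceptions. This is the first assertion.

For large $n$ and each sign of $\xi$, the Lemma applies with
\[
\alpha(\epsilon)=\pm\kappa\sqrt{1+(2s+2-W_0)\epsilon^2}.
\]
Consider a range $k_0\le k\le2k_0$ with $k_0$ large. Take
$K=\lceil4\log k_0\rceil$ and put
$\Phi(k)=\re\,[A_K(1/k)+B_K(1/k)\log k]$. By (ii), (iii) and Cauchy's
estimate, $\Phi'(k)=\pm\kappa(1+o(1))/k$, while $\re\Theta=\Phi+O(k_0^{-4})$.

The values of $k$ in this range that belong to distinct integers $n$ differ by
at least $1/(2k_0)$. The corresponding values of $\Phi$ differ by at least
$|\kappa|/(8k_0^2)$. So distinct truncations give distinct multiples of
$\pi/2$ for $\Theta$, all in an interval of length $|\kappa|$. The range thus
contains at most $1+2|\kappa|/\pi$ truncations for each sign. Since
$k=|\xi|+O(1)$, summing over dyadic ranges proves the second assertion.
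\end{proof}

In summary, no choice of nontrivial couplings allows the truncation to give
more than $O(\log^2T)$ of the lowest $T$ levels of equation (\ref{rad}). For
the Dirac oscillator of \cite{VB} this bound holds at every frequency in the
second scenario, and it improves to $O(\log T)$ in the first. Tuning the
oscillator to an ``allowed'' frequency therefore still leaves almost all of its
spectrum out of reach of the method. At fixed couplings the number of
polynomial levels is finite outside the countable set of pairs $(a,b)$
described in Theorem~\ref{t2}. We have not proved finiteness on that set,
which includes the rational pairs with $b\neq0$, and we do not claim that the
bounds of Theorems \ref{t1} and \ref{t3} are attained.

\end{document}
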